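\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SSYT}{SSYT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\one}{\mathbf{1}}

\title[Short proofs of sum formulas for Schur MZVs]
{Short proofs of the sum formulas\\ for Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the sum formulas for Schur multiple
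zeta values due to Bachmann, Kadota, Suzuki, Yamamoto and Yamasaki. For ribbons,
two telescoping sums lead to the formulas for anti-hooks and stairs and to the
bound on the depth by the number of corners. The bounded type formulas, for
ribbons with two corners and for all shapes with one corner, come from partial
fractions. The relations between different shapes follow by differentiating a
generating series. Neither Ohno's relation nor any integral representation is
needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives simpler proofs of the sum formulas for Schur multiple zeta values
established in \cite{BKSYY}. Their prototype concerns the multiple zeta values
(MZVs)
\[
\zeta(k_1,\dots,k_d)=\sum_{0<m_1<\dots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}
\qquad(k_i\ge1,\ k_d\ge2).
\]
By a theorem of Granville \cite{Gra} and Zagier, the MZVs of a given depth $d$
and weight $k_1+\dots+k_d=w>d$ add up to $\zeta(w)$. In the Schur MZVs of
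Nakasuji, Phuksuwan and Yamasaki \cite{NPY}, the exponents fill a skew Young
diagram $D$, and MZVs correspond to a single column. Let $S_w(D)$ be the sum of
all Schur MZVs of shape $D$ and weight $w$. As in \cite{BKSYY}, a formula for
$S_w(D)$ has \emph{single type} if it gives a rational multiple of $\zeta(w)$,
and \emph{bounded type} if it gives a $\Q$-linear combination of MZVs whose
number of terms is bounded independently of $w$.

The main results of \cite{BKSYY} are the following. We prove each of them in its
full generality.
\begin{enumerate}
\item[(A)] There is an explicit formula for a basic family of ribbon sums
(Theorem~\ref{thm:basic}). Anti-hooks and stairs of tread one have formulas of
single type (Theorems~\ref{thm:antihook} and~\ref{thm:stair}), and a ribbon with
$n$ corners needs only MZVs of depth at most $n$ (Corollary~\ref{cor:depth}).
\item[(B)] Ribbons with two corners have an explicit formula of bounded type
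(Theorem~\ref{thm:two}).
\item[(C)] Every shape with one corner has a formula of bounded type
(Theorem~\ref{thm:one}).
\item[(D)] If $D$ has one corner, then $(w-|D|-1)S_w(D)$ is an explicit
combination of the sums for the shapes with one more box
(Theorem~\ref{thm:rel}).
\end{enumerate}

In \cite{BKSYY}, the basic formula in (A) is obtained by expanding into MZVs,
counting multiplicities, applying Ohno's relation and resumming binomial
coefficients. The stairs then require a double induction. Both (B) and (C) rest
on a recursion for weighted sums of MZVs. Its proof uses integrals attached to
$2$-posets, an extension of these to non-admissible $2$-posets, and the
integral--series identity of Kaneko and Yamamoto. The proof of (D) works with
Jacobi--Trudi determinants in the stuffle algebra. We neither use nor reprove
these tools.

Instead we sum over $w$ at the outset, so that a box with summation variable $m$
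contributes the factor $1/(m-x)$. A ribbon then becomes a word in three
operators. The generating series of a row turns out to be the connector of Seki
and Yamamoto \cite{SY}, taken at a non-integral argument. Hence a row of any
length merely shifts a parameter in their two telescoping sums, and nothing has
to be counted. The formula for stairs is a logarithmic derivative of the result.
For (B) and (C) we decompose the summands into partial fractions, and for (D) we
differentiate in $x$.

Several ingredients have earlier sources. Generating series of this kind, treated
by partial fractions, go back to Granville's proof for a column \cite{Gra}.
Connectors with a continuous parameter were used for other series by Murahara and
Onozuka \cite{MO}. Lemma~\ref{lem:T} is a qualitative form of a formula of Xu and
Zhao \cite[Theorem~2.1]{XZ}, who use the same recursion. The operator in
\eqref{eq:kerov} is a special case of Kerov's raising operator, see
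\cite[\S2.2]{Oko}. Two elementary reductions are shared with \cite{BKSYY}, namely
cutting a ribbon as in \eqref{eq:cut} and sorting tableaux by the order of their
entries. Everything we need from these sources is proved below. The only result
quoted without proof is the classical determinant formula for Schur polynomials,
and it enters only in (D).

Section~\ref{sec:weighted} contains the two partial fraction computations.
Ribbons are treated in Section~\ref{sec:ribbons}, where the proof of (A) is
independent of Section~\ref{sec:weighted}. Shapes with one corner are treated in
Section~\ref{sec:one}.

\subsection{Notation and generating series}

An \emph{index} $\bk$ is a finite tuple of positive integers, and its weight
$\wt(\bk)$ is their sum. It is \emph{admissible} if it is empty or ends in an
entry $\ge2$. For any index, $\zeta_n(\bk)$ denotes the series for $\zeta(\bk)$
restricted to $m_d<n$, and $\zeta(\varnothing)=\zeta_n(\varnothing)=1$. By
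interleaving the summation variables, $\zeta_n(\ba)\zeta_n(\bb)$ becomes a sum of
terms $\zeta_n(\bc)$, and likewise for $\zeta$. In this \emph{harmonic product}
the weights add, the depths at most add, and the number of terms depends only on
the two depths. We read $\binom{X}{k}$ as a polynomial in $X$, equal to $0$ if
$k<0$.

Let $D$ be a skew Young diagram. A \emph{corner} is a box with no box of $D$
directly below it or directly to its right. Let $\SSYT(D)$ be the set of fillings
$(m_u)_{u\in D}$ by positive integers that increase weakly along rows and
strictly down columns. For positive integers $(k_u)_{u\in D}$ with $k_u\ge2$ at
the corners, the \emph{Schur MZV} of weight $\sum_u k_u$ is
\[
\zeta\bigl((k_u)\bigr)=\sum_{(m_u)\in\SSYT(D)}\ \prod_{u\in D}m_u^{-k_u}.
\]
Sorting the fillings by the relative order of their entries makes this a finite
sum of MZVs. These converge because the largest entry occurs in a corner.

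Let $C\subset D$ be a set of \emph{marked} boxes containing all corners, and let
$S_w$ be the sum of the Schur MZVs of shape $D$ and weight $w$ with $k_u\ge2$ on
$C$. Summing geometric series gives
\begin{equation}\label{eq:G}
G\coloneqq\sum_{w\ge|D|+|C|}S_w\,x^{w-|D|-|C|}
=\sum_{(m_u)\in\SSYT(D)}\ \prod_{u\in D}\frac1{m_u-x}\prod_{u\in C}\frac1{m_u}.
\end{equation}
We always take $0\le x<1$. The series converges since $m-x\ge(1-x)m$. When
exactly the corners are marked, we write $S_w(D)$ and $G(D)$.

\section{Weighted sums}\label{sec:weighted}

For a non-empty index $\bk=(k_1,\dots,k_d)$ define $Q_l(\bk)$ by
\[
F_\bk\coloneqq\sum_{0<m_1<\dots<m_d}\frac{1}{(m_1-x)^{k_1}\cdots(m_d-x)^{k_d}\,m_d}
=\sum_{l\ge1}Q_l(\bk)\,x^{l-1}.
\]
Thus $Q_l(\bk)$ is the sum of all $\zeta(w_1,\dots,w_d)$ of weight $\wt(\bk)+l$
with the coefficients
$\binom{w_1-1}{k_1-1}\cdots\binom{w_{d-1}-1}{k_{d-1}-1}\binom{w_d-2}{k_d-1}$,
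as in \cite{BKSYY}. To evaluate it we use, for $n\ge1$, the convergent series
\[
T_n(a_1,\dots,a_e)\coloneqq\sum_{0<v_1<\dots<v_e}
\frac{1}{v_1^{a_1}\cdots v_e^{a_e}\,(v_e+n)},\qquad
T_n(\varnothing)\coloneqq\frac1n.
\]

\begin{lemma}\label{lem:T}
For every index $\ba$, the function $n\mapsto T_n(\ba)$ is a $\Z$-linear
combination of functions $\zeta(\bb)\zeta_n(\bc)n^{-h}$ with $\bb$ admissible,
$h\ge1$ and $\wt(\bb)+\wt(\bc)+h=\wt(\ba)+1$.
\end{lemma}

\begin{proof}
From $\frac{n}{v(v+n)}=\frac1v-\frac1{v+n}$ we get
\[
nT_n(\ba,k)=\zeta(\ba,k)-T_n(\ba,k-1)\quad(k\ge2),\qquad
nT_n(\ba,1)=\sum_{j=1}^nT_j(\ba),
\]
the latter by telescoping in the last variable. Since
$\sum_{j=1}^n\zeta_j(\bc)j^{-h}=\zeta_n(\bc,h)+\zeta_n(\bc)n^{-h}$, the claim
follows by induction on the weight.
\end{proof}

\begin{prop}\label{prop:Q}
Let $\bk$ be an index of weight $N\ge1$. There are polynomials
$p_{\bb,\bc}\in\Q[X]$ such that, for all $w>N$,
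\begin{equation}\label{eq:bounded}
Q_{w-N}(\bk)=\sum_{\substack{\wt(\bb)+\wt(\bc)<N\\ \bb\text{ admissible}}}
p_{\bb,\bc}(w)\,\zeta(\bb)\,\zeta\bigl(\bc,\,w-\wt(\bb)-\wt(\bc)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Taking the principal part at each pole $x=m_i$ gives, for $m_1<\dots<m_d$,
\[
\prod_{j=1}^d\frac1{(m_j-x)^{k_j}}
=\sum_{i=1}^d\sum_{\ba}\frac{\varepsilon_{i,\ba}}{(m_i-x)^{a_i}}
\prod_{j\ne i}\frac1{|m_j-m_i|^{a_j}},
\]
where $\ba$ runs over the indices of depth $d$ and weight $N$, and
\[
\varepsilon_{i,\ba}=\prod_{j<i}(-1)^{k_j}\binom{a_j-1}{k_j-1}
\prod_{j>i}(-1)^{a_j-k_j}\binom{a_j-1}{k_j-1}.
\]
Divide by $m_d$ and sum over $m_1<\dots<m_d$. In the term $(i,\ba)$, use $n=m_i$
and the distances $|m_j-n|$ as summation variables. This gives
\begin{equation}\label{eq:F}
F_\bk=\sum_{i,\ba}\varepsilon_{i,\ba}\sum_{n\ge1}
\frac{\zeta_n(a_{i-1},\dots,a_1)\,T_n(a_{i+1},\dots,a_d)}{(n-x)^{a_i}}.
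\end{equation}
By Lemma~\ref{lem:T} and the harmonic product, the numerator is a $\Z$-linear
combination of functions $\zeta(\bb)\zeta_n(\bc)n^{-h}$ with $h\ge1$ and
$\wt(\bb)+\wt(\bc)+h+a_i=N+1$. As $h+a_i\ge2$, each of the finitely many positive
series in \eqref{eq:F} converges, which justifies the rearrangement. Finally, the
coefficient of $x^{w-N-1}$ in $\sum_n\zeta_n(\bc)n^{-h}(n-x)^{-a_i}$ is
\[
\binom{w-N+a_i-2}{a_i-1}\,\zeta\bigl(\bc,\,w-\wt(\bb)-\wt(\bc)\bigr).\qedhere
\]
\end{proof}

The next formula is needed only for ribbons with two corners. For $p=1$ it is
Euler's evaluation of $\zeta(1,w-1)$.

\begin{prop}\label{prop:euler}
Let $w\ge3$, let $p$ be a polynomial of degree at most $w-3$, and write
$p(X)=\sum_{j=1}^{w-2}\alpha_j\binom{X-1}{j-1}$ and
$p(w-X)=\sum_{j=1}^{w-2}\beta_j\binom{X-1}{j-1}$. With $\zeta(1)$ read as $0$,
\begin{multline*}
\sum_{j=2}^{w-2}p(j)\zeta(j)\zeta(w-j)=\zeta(w)\sum_{j=1}^{w-1}p(j)\\
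+\sum_{j=1}^{w-2}(\alpha_j+\beta_j)
\bigl(\zeta(j)\zeta(w-j)+(-1)^j\zeta(j,w-j)\bigr).
\end{multline*}
\end{prop}

\begin{proof}
For $|q|<1$ the binomial series gives
\[
\sum_{j\ge1}p(j)q^j=\sum_j\frac{\alpha_jq^j}{(1-q)^j},\qquad
-\sum_{j\ge w}p(j)q^j=\sum_j\frac{\beta_jq^w}{(q-1)^j}.
\]
Their sum is an identity of rational functions. Put $q=b/a$ with positive
integers $a\ne b$ to get
\[
\sum_{j=1}^{w-1}\frac{p(j)}{a^jb^{w-j}}
=\sum_{j=1}^{w-2}\Bigl(\frac{\alpha_j}{(a-b)^jb^{w-j}}
+\frac{\beta_j}{(b-a)^ja^{w-j}}\Bigr).
\]
Move the first and last terms on the left to the right, noting that
$p(1)=\alpha_1$ and $p(w-1)=\beta_1$, and sum over all $a\ne b$. The left side
becomes $\sum_{j=2}^{w-2}p(j)(\zeta(j)\zeta(w-j)-\zeta(w))$. On the right, sum the
$\alpha$-terms first over $a$, using
\[
\sum_{a\ne b}\Bigl(\frac1{a-b}-\frac1a\Bigr)=\frac1b-\zeta_b(1),\qquad
\sum_{a\ne b}\frac1{(a-b)^j}=\zeta(j)+(-1)^j\zeta_b(j)\quad(j\ge2),
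\]
and treat the $\beta$-terms symmetrically. With absolute values these inner sums
are $O(\log 2b)$, so all double series converge absolutely. The formula follows.
\end{proof}

\section{Ribbons}\label{sec:ribbons}

\subsection{Preparation}
Let $s_1,\dots,s_n\ge0$ and $r_1,\dots,r_n\ge1$. Draw a row of $s_1$ boxes, and
directly to its right the bottom box of a column of $r_1$ boxes. Directly above
this column start a row of $s_2$ boxes, followed by a column of $r_2$ boxes, and
so on. If $s_i=0$ with $i\ge2$, the $i$-th column sits on top of the previous
one. Mark the bottom box of each of the $n$ columns, and denote the quantities in
\eqref{eq:G} by $S_w\binom{s_1,\dots,s_n}{r_1,\dots,r_n}$ and
$G\binom{s_1,\dots,s_n}{r_1,\dots,r_n}$. These are the sums of
\cite[Definition~3.1]{BKSYY}. For $s_2,\dots,s_n>0$ the marked boxes are exactly
the corners, and these diagrams are the \emph{ribbons} with $n$ corners.

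For a non-negative function $f$ on the positive integers put
\[
(Rf)(m)=\sum_{0<a\le m}\frac{f(a)}{a-x},\qquad
(Uf)(m)=\sum_{a>m}\frac{f(a)}{a-x},\qquad
(Kf)(m)=\frac{f(m)}m,
\]
where $m=0$ is also allowed for $R$ and $U$. Carry out the summations in
\eqref{eq:G} box by box, starting at the lower left end. A step to the right
gives $R$, a step up gives $U$, and a mark gives $K$. The unrestricted sum for
the last box is $U$ evaluated at $0$. Hence, with $\one$ the constant function
$1$,
\begin{equation}\label{eq:word}
G\binom{s_1,\dots,s_n}{r_1,\dots,r_n}
=\bigl(U^{r_n}KR^{s_n}\cdots U^{r_1}KR^{s_1}\one\bigr)(0).
\end{equation}

\begin{thm}[{\cite[Theorem~3.4]{BKSYY}}]\label{thm:basic}
For $w,s\ge0$ and $r_1,\dots,r_n\ge1$,
\[
S_w\binom{s,0,\dots,0}{r_1,r_2,\dots,r_n}
=\sum_{\substack{t_1+\dots+t_n=s\\ t_i\ge0}}\
\sum_{\substack{w_1+\dots+w_n=w\\ w_i>r_i+t_i}}\
\prod_{i=1}^n\binom{w_i-1}{t_i}\,\zeta(w_1,\dots,w_n).
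\]
\end{thm}

\begin{proof}
For real $\nu>x-1$ put
\[
\phi_\nu(m)=\prod_{a=1}^m\frac{a-x}{a-x+\nu},\qquad \phi_\nu(0)=1.
\]
For integral $\nu$ this is the connector of \cite{SY} at $q=1$. If $\nu>x$ and
$m\ge1$, then
\[
\phi_\nu(m-1)-\phi_\nu(m)=\frac{\nu}{m-x}\,\phi_\nu(m),\qquad
\phi_{\nu-1}(m)-\phi_\nu(m)=\frac{m}{\nu-x}\,\phi_\nu(m),
\]
and $\phi_\nu(m)\to0$ when either $m$ or $\nu$ tends to infinity. Telescoping
gives
\[
U\phi_\nu=\frac{\phi_\nu}{\nu}\quad(\nu>x),\qquad
K\phi_\nu=\sum_{b\ge1}\frac{\phi_{\nu+b}}{\nu+b-x}\quad(\nu>x-1).
\]
Therefore
\begin{equation}\label{eq:step}
U^rK\phi_\nu=\sum_{b\ge1}g_r(\nu+b)\,\phi_{\nu+b},\qquad\text{where}\quad
g_r(\nu)\coloneqq\frac1{\nu^r(\nu-x)}.
\end{equation}
For $0\le t<1-x$, the generating series of a row is
\[
\sum_{s\ge0}t^s(R^s\one)(m)=\prod_{a=1}^m\Bigl(1-\frac t{a-x}\Bigr)^{-1}
=\phi_{-t}(m).
\]
Apply \eqref{eq:step} $n$ times to this function and evaluate at $0$. All terms
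are non-negative, so \eqref{eq:word} yields
\begin{equation}\label{eq:master}
\sum_{s\ge0}t^s\,G\binom{s,0,\dots,0}{r_1,r_2,\dots,r_n}
=\sum_{0<b_1<\dots<b_n}g_{r_1}(b_1-t)\cdots g_{r_n}(b_n-t).
\end{equation}
Now compare coefficients, using
$g_r(b-t)=\sum_{j,l\ge0}\binom{r+j+l}{j}t^jx^l\,b^{-(r+j+l+1)}$.
\end{proof}

General ribbons are reduced to this case by the evident identity
\begin{equation}\label{eq:RU}
Rf+Uf=(Uf)(0)\cdot\one.
\end{equation}
Inserted after the $i$-th column in \eqref{eq:word}, it reads
\begin{multline}\label{eq:cut}
G\binom{\dots,s_i,\,s_{i+1}+1,\dots}{\dots,r_i,\,r_{i+1},\dots}
+G\binom{\dots,s_i,\,s_{i+1},\dots}{\dots,r_i+1,\,r_{i+1},\dots}\\
=G\binom{s_1,\dots,s_{i-1},\,s_i}{r_1,\dots,r_{i-1},\,r_i+1}\,
G\binom{s_{i+1},\dots,s_n}{r_{i+1},\dots,r_n}.
\end{multline}
The three terms have the same total numbers of boxes and of marks, so this
identity respects the weight.

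\begin{cor}[{\cite[Corollary~3.5]{BKSYY}}]\label{cor:depth}
Every $S_w\binom{s_1,\dots,s_n}{r_1,\dots,r_n}$ is a $\Z$-linear combination of
MZVs of weight $w$ and depth at most $n$.
\end{cor}

\begin{proof}
Use induction on $s_2+\dots+s_n$, for all $n$ at once. Theorem~\ref{thm:basic}
starts the induction, and \eqref{eq:cut} with the harmonic product gives the
inductive step.
\end{proof}

\subsection{Formulas of single type}
The case $n=1$ of Theorem~\ref{thm:basic} is the formula for anti-hooks. It
contains the classical sum formulas for a column ($s=0$) and a row ($r=1$).

\begin{thm}[{\cite[Theorem~3.8]{BKSYY}}]\label{thm:antihook}
If $s\ge0$, $r\ge1$ and $w>r+s$, then
$S_w\binom sr=\binom{w-1}s\zeta(w)$.
\end{thm}

We turn to stairs of tread one with $n$ corners.

\begin{thm}[{\cite[Theorem~3.9]{BKSYY}}]\label{thm:stair}
If $r,n\ge1$ and $w>(r+2)n$, then, with $n$ entries in each row of the symbol,
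\[
S_w\binom{1,\dots,1,\,1}{r,\dots,r,\,r+1}
=\frac{w-1}n\binom{w-(r+1)n-2}{n-1}\zeta(w).
\]
\end{thm}

\begin{proof}
Put $V=U^{r+1}K$ and $f_i=(RU^rK)^{i-1}R\one$. By \eqref{eq:word}, the generating
series of the stair with $i$ corners is $G_i=(Vf_i)(0)$, and \eqref{eq:RU} says
that $Vf_i+f_{i+1}=G_i\one$. Apply $(-1)^{i-1}V^{n-i}$, evaluate at $0$ and sum
over $1\le i\le n$. Since $f_{n+1}(0)=0$, we get
\begin{equation}\label{eq:newton}
(V^nR\one)(0)=\sum_{i=1}^n(-1)^{i-1}G_i\cdot(V^{n-i}\one)(0).
\end{equation}
By \eqref{eq:master}, $e_n(t)\coloneqq\sum_st^s(V^nR^s\one)(0)$ is the $n$-th
elementary symmetric function of the numbers $g_{r+1}(b-t)$, $b\ge1$. So, as a
formal power series in $z$,
\[
E(t)\coloneqq\sum_{n\ge0}e_n(t)(-z)^n=\prod_{b\ge1}\bigl(1-z\,g_{r+1}(b-t)\bigr),
\]
and \eqref{eq:newton} means that $\sum_{n\ge1}G_nz^n=-E'(0)/E(0)$. Expanding
$-\log E(t)$ gives
\[
G_n=\frac1n\,\frac{d}{dt}\Big|_{t=0}\sum_{b\ge1}g_{r+1}(b-t)^n
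=\frac1n\sum_{l\ge0}\binom{l+n-1}{n-1}x^l\,
\frac{d}{dt}\Big|_{t=0}\sum_{b\ge1}(b-t)^{-(r+2)n-l}.
\]
The weight $w$ corresponds to $l=w-(r+2)n-1$, and the last derivative is then
$(w-1)\zeta(w)$.
\end{proof}

\subsection{Ribbons with two corners}
In this subsection $k$ always stands for $w-j$.

\begin{thm}[{\cite[Theorem~3.13]{BKSYY}}]\label{thm:two}
For $s_1,s_2\ge0$, $r_1,r_2\ge1$ and $w\ge s_1+s_2+r_1+r_2+2$,
\begin{multline*}
S_w\binom{s_1,s_2}{r_1,r_2}=\binom{w-2}{s_1+s_2}\zeta(w)
+\sum_{j=2}^{w-2}\bigl(A_j+(-1)^jC_j\bigr)\zeta(j)\zeta(k)\\
+\sum_{j=1}^{w-2}(B_j+C_j)\zeta(j,k),
\end{multline*}
where
\begin{align*}
A_j&=\binom{j-1}{s_1}
\sum_{\substack{0\le i<s_2\\ j\le s_1+s_2+r_1-i\ \text{or}\ k\le r_2+i}}
(-1)^{s_2-i}\binom{k-1}i,\\
B_j&=-(-1)^{s_2}
\sum_{\substack{t_1+t_2=s_1,\ t_1,t_2\ge0\\
j\le s_2+r_1+t_1\ \text{or}\ k\le r_2+t_2}}
\binom{j-1}{t_1}\binom{k-1}{t_2},\\
C_j&=(-1)^{s_2}\sum_{h=0}^{s_2-1}\binom{j-1}h\binom{k-1}{s_1+h+1-j}
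-(-1)^{s_1}\binom{j-1}{s_1}\binom{k-2}{s_1+s_2-j}.
\end{align*}
All three vanish when $j>s_1+s_2+r_1$ and $k>s_1+s_2+r_2$, so the formula has
bounded type.
\end{thm}

\begin{proof}
Applying \eqref{eq:cut} $s_2$ times gives
\[
G\binom{s_1,s_2}{r_1,r_2}
=\sum_{i=0}^{s_2-1}(-1)^{s_2-1-i}\,G\binom{s_1}{r_1+s_2-i}G\binom i{r_2}
+(-1)^{s_2}G\binom{s_1,\,0}{r_1+s_2,\,r_2}.
\]
Evaluate the right side by Theorem~\ref{thm:basic}. The terms excluded by the
conditions $w_i>r_i+t_i$ of that theorem add up to $-A_j$ in the coefficient of
$\zeta(j)\zeta(k)$, and to $-B_j$ in that of $\zeta(j,k)$. The unrestricted sums
are given by Vandermonde's identity and by
\begin{equation}\label{eq:alt}
\sum_{i=0}^{e}(-1)^{e-i}\binom{X-1}i=\binom{X-2}e.
\end{equation}
So, with $p(X)=\binom{X-1}{s_1}\binom{w-2-X}{s_2-1}$,
\begin{multline*}
S_w\binom{s_1,s_2}{r_1,r_2}
=\sum_{j=2}^{w-2}\bigl(p(j)+A_j\bigr)\zeta(j)\zeta(k)\\
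+\sum_{j=1}^{w-2}\Bigl((-1)^{s_2}\binom{w-2}{s_1}+B_j\Bigr)\zeta(j,k).
\end{multline*}
Now use $\sum_j\zeta(j,k)=\zeta(w)$, which is a case of
Theorem~\ref{thm:antihook}, and apply Proposition~\ref{prop:euler} to $p$. The
coefficient of $\zeta(w)$ is as claimed, because
\[
\sum_{j=1}^{w-1}p(j)=\binom{w-2}{s_1+s_2}-(-1)^{s_2}\binom{w-2}{s_1}.
\]
Indeed, both sides vanish if $s_2=0$. Otherwise the terms $j\le w-2$ give the
first binomial coefficient by convolution, and $p(w-1)$ is the second term.

It remains to check that $\alpha_j+\beta_j=(-1)^jC_j$. The coefficient of
$\binom{X-1}{j-1}$ in a polynomial is its $(j-1)$-st forward difference at $X=1$.
For $\binom{X-1}h\binom{M-X}e$, Leibniz's rule for differences shows that it is
\[
(-1)^{j-1-h}\binom{j-1}h\binom{M-j}{e+h+1-j}.
\]
Applied to $p(X)$, this identifies $(-1)^j\alpha_j$ with the second term of
$C_j$. By \eqref{eq:alt},
\[
p(w-X)=\sum_{h=0}^{s_2-1}(-1)^{s_2-1-h}\binom{X-1}h\binom{w-1-X}{s_1},
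\]
and so $(-1)^j\beta_j$ is the first term of $C_j$.
\end{proof}

\begin{remark}
The coefficients are exactly those of \cite{BKSYY}. For $B_j$ and $C_j$ only the
names of the variables differ. The two ranges of $i$ in $A_j$ are disjoint by the
assumption on $w$. Summing each by \eqref{eq:alt} gives the form printed there,
\begin{align*}
A_j=\binom{j-1}{s_1}\biggl\{
&-[\,j\le s_1+r_1\text{ or }k<s_2+r_2\,]\binom{k-2}{s_2-1}\\
&+[\,j>s_1+r_1\,](-1)^{s_1+r_1+j}\binom{k-2}{s_1+s_2+r_1-j}\\
&+[\,r_2<k<s_2+r_2\,](-1)^{s_2+r_2+k}\binom{k-2}{r_2-1}\biggr\},
\end{align*}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise.
\end{remark}

\section{Shapes with one corner}\label{sec:one}

For an index $\bk=(k_1,\dots,k_d)$ of weight $|D|$, let $\kappa_D(\bk)$ count the
fillings in $\SSYT(D)$ in which each $i\le d$ occurs exactly $k_i$ times. These
numbers are the coefficients of the element $\varphi$ in \cite[\S4]{BKSYY}.

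\begin{thm}[{\cite[Theorem~4.2 and Remark~2.2]{BKSYY}}]\label{thm:one}
Let $D$ have one corner and $N$ boxes. For all $w>N$,
\[
S_w(D)=\sum_{\wt(\bk)=N}\kappa_D(\bk)\,Q_{w-N}(\bk).
\]
This sum has the form of the right side of \eqref{eq:bounded}, with polynomials
depending only on $D$. In particular, $D$ has a sum formula of bounded type.
\end{thm}

\begin{proof}
Sort the fillings in \eqref{eq:G} by their distinct entries $m_1<\dots<m_d$ and
the multiplicities $k_1,\dots,k_d$ of these entries. The only corner carries
$m_d$, so $G(D)=\sum_\bk\kappa_D(\bk)F_\bk$. Now apply Proposition~\ref{prop:Q}.
The range of $(\bb,\bc)$ in \eqref{eq:bounded} is finite and independent of $w$.
Hence the harmonic product produces a bounded number of MZVs.
\end{proof}

\begin{example}
Let $D$ be the $2\times2$ square and $w\ge5$. The non-zero values of $\kappa_D$
are $2$ at $(1,1,1,1)$, and $1$ at $(2,2)$ and at each permutation of $(2,1,1)$.
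For the anti-hook with $s=1$, $r=3$ they are $3$ at $(1,1,1,1)$ and $1$ at each
permutation of $(2,1,1)$. Therefore
\[
S_w(D)=Q_{w-4}(2,2)+S_w\binom13-S_w\binom04=Q_{w-4}(2,2)+(w-2)\zeta(w).
\]
Here \eqref{eq:F} reads
\[
F_{(2,2)}=\sum_{n\ge1}\Bigl(\frac{T_n(2)+\zeta_n(2)/n}{(n-x)^2}
-2\,\frac{T_n(3)-\zeta_n(3)/n}{n-x}\Bigr),
\]
with $nT_n(1)=\zeta_n(1)+1/n$ and $nT_n(k)=\zeta(k)-T_n(k-1)$ for $k\ge2$. Taking
the coefficient of $x^{w-5}$ recovers the example in the introduction of
\cite{BKSYY}:
\begin{align*}
S_w(D)={}&(w-2)\bigl(\zeta(2)\zeta(w-2)-\zeta(1,w-1)\bigr)+(w-4)\zeta(2,w-2)\\
&+2\zeta(3,w-3)-2\zeta(3)\zeta(w-3).
\end{align*}
\end{example}

The diagrams with one corner are the rotations $\lambda^\circ$ by $180^\circ$ of
the Young diagrams of non-empty partitions $\lambda$. We write
$\mu\gtrdot\lambda$ if the partition $\mu$ arises from $\lambda$ by adding one
box. If this box lies in row $i$ and column $j$, we put $c(\mu/\lambda)=j-i$.

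\begin{thm}[{\cite[Theorem~4.8]{BKSYY}}]\label{thm:rel}
For every non-empty partition $\lambda$ and all $w\ge1$,
\[
\sum_{\mu\gtrdot\lambda}c(\mu/\lambda)\,S_w(\mu^\circ)
=(w-|\lambda|-1)\,S_w(\lambda^\circ).
\]
\end{thm}

If the rotated diagram has its corner at $(m,n)$ and its new box at $(i,j)$, then
$c(\mu/\lambda)=(i-j)-(m-n)$, which is the coefficient used in \cite{BKSYY}.

\begin{proof}
Let $s_\lambda^{(M)}$ be the Schur polynomial in $y_1,\dots,y_M$, that is, the
sum of $\prod_uy_{m_u}$ over the fillings in $\SSYT(\lambda)$ with entries at
most $M$. It vanishes if $\lambda$ has more than $M$ rows. Otherwise it equals
$a_{\lambda+\rho}/a_\rho$, where $a_\alpha=\det(y_i^{\alpha_j})_{i,j\le M}$ and
$\rho=(M-1,\dots,1,0)$ \cite[I.3 and I.5]{Mac}. In particular it is symmetric.
Rotating and replacing each entry $m$ by $M+1-m$ shows that the shape
$\lambda^\circ$ gives the same polynomial. Sorting \eqref{eq:G} by the entry $M$
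of the corner, we find
\begin{equation}\label{eq:schur}
G(\lambda^\circ)=\sum_{M\ge1}\frac{s_\lambda^{(M)}-s_\lambda^{(M-1)}}M
\qquad\text{at}\quad y_i=\frac1{i-x}.
\end{equation}
Under this substitution $d/dx$ acts as $\delta=\sum_iy_i^2\,\partial/\partial y_i$.
We claim that
\begin{equation}\label{eq:kerov}
\delta s_\lambda^{(M)}=\sum_{\mu\gtrdot\lambda}c(\mu/\lambda)\,s_\mu^{(M)}.
\end{equation}
We may assume that $\lambda$ has at most $M$ rows. The operator
$L=\delta-(M-1)(y_1+\dots+y_M)$ commutes with permutations of the variables and
sends $y^\alpha$ to $\sum_j(\alpha_j-M+1)y_jy^\alpha$. For $\alpha=\lambda+\rho$
the $j$-th coefficient is $\lambda_j+1-j$. Antisymmetrizing and dropping the
determinants with two equal columns, we get
$La_{\lambda+\rho}=\sum_\mu c(\mu/\lambda)a_{\mu+\rho}$, summed over the
$\mu\gtrdot\lambda$ with at most $M$ rows. For the empty partition this says
$La_\rho=0$. Hence $L(a_\rho s_\lambda^{(M)})=a_\rho\,\delta s_\lambda^{(M)}$,
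and \eqref{eq:kerov} follows.

The summands in \eqref{eq:schur} are power series in $x$ with non-negative
coefficients, so we may differentiate termwise. This gives
$\frac d{dx}G(\lambda^\circ)=\sum_{\mu\gtrdot\lambda}c(\mu/\lambda)G(\mu^\circ)$.
For $w\ge|\lambda|+2$ the theorem is the coefficient of $x^{w-|\lambda|-2}$ in
this identity, and for smaller $w$ both sides are zero.
\end{proof}

\end{document}
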